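\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{expl}[equation]{Example}
\newtheorem*{quest}{Question}
\newenvironment{nam}[2]{\par\medskip\noindent{\bf #1 #2.}\it\ }{\par\medskip}
\newcommand{\pf}{\noindent\textbf{Proof:} }

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\Ib}{\overline{I}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

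\title{Characteristic numbers of surface bundles and the fibring problem in oriented cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in all dimensions and at all primes, which oriented cobordism classes contain the total space of an oriented surface bundle. The Stiefel-Whitney numbers must vanish, each Pontryagin number $s_\omega$ must be divisible by a greatest common divisor of Bernoulli denominators, and there is no other condition. In dimension $4$, this is Meyer's theorem on the signature.\\
We also determine the Pontryagin numbers of total spaces of bundles with fibers of any other prescribed dimension $d$, except at the prime $2$ when $d=5$. For $d\geq 6$, the signature is the only obstruction. Surfaces turn out to be the only fibers which impose congruences at odd primes.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

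Kodaira \cite{Ko} and Atiyah \cite{At} discovered that the total space of a surface bundle need not bound: its signature can be nonzero. Meyer \cite{Me} then found the exact answer in dimension $4$. The signatures of surface bundles over surfaces are precisely the multiples of $4$.

In higher dimensions, the basic invariants are the Morita-Miller-Mumford classes $\kappa_i$. Morita \cite{Mo} observed that $\kappa_{2j-1}$ is divisible, modulo torsion, by the Bernoulli denominator
$$D_j:=\den\Big(\frac{B_j}{2j}\Big),\qquad D_1=12,\; D_2=120,\; D_3=252,\; D_4=240,\;\ldots$$
Galatius, Madsen and Tillmann \cite{GMT} used the Madsen-Weiss theorem \cite{MW} to show that this is optimal. Ebert \cite{Eb1} proved that a spin structure raises the divisibility by a power of $2$, and he presented this as a counterpart of Rochlin's theorem.

Each of these results controls a single characteristic number of the total space in each dimension. The classical integrality theorems for manifolds come with a converse, the Hattori-Stong theorem, which says that the list of congruences is complete. We look for such a converse for bundles.

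\begin{quest}
Fix $d$. Which oriented cobordism classes contain the total space of a smooth bundle with $d$-dimensional fibers?
\end{quest}

This is a form of the fibring problem of Conner and Floyd \cite{CF2}. Stong \cite{St2} studied it for unoriented manifolds. In the oriented case, the answer is known if the \emph{base} is small. A class fibers over the circle if and only if its signature is zero (Burdick \cite{Bu}, Neumann \cite{Ne}), and over a surface if and only if its signature is divisible by $4$ (Alexander and Kahn \cite{AK}; see \cite{KR} for refinements). The case $d=4$ is covered by F\"uhring's work on $\bC\bP^2$-bundles \cite{Fu}. With rational coefficients, the characteristic numbers of bundles are well understood (\cite{CFT}, \cite{CCG}, \cite{Eb2}, \cite{Eb3}, \cite{GRW}). Cobordism-valued versions of the classes $\kappa_i$ are studied in \cite{RW}. To our knowledge, the integral question has not been answered for surface bundles in dimensions above $4$.

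\paragraph*{Section \ref{generalities}:}
We fix the conventions and state the results which we quote. For a partition $\omega=(\omega_1,\ldots,\omega_r)$ of $k$, we write $s_\omega(M)$ for the Pontryagin number of a $4k$-manifold $M$ which belongs to the monomial symmetric function of type $\omega$. In all bundles, the base and the vertical tangent bundle are oriented.

\paragraph*{Section \ref{surfaces}:}
This section contains the main result.

\begin{nam}{Theorem}{\ref{main}}
Let $M$ be a closed oriented manifold of dimension $m\geq2$. The following conditions are equivalent.
\begin{enumerate}
\item $M$ is cobordant to the total space of a surface bundle.
\item For every $g\geq 2m$, $M$ is cobordant to the total space of a bundle of connected surfaces of genus $g$ over a connected base.
\item All Stiefel-Whitney numbers of $M$ vanish and, if $m=4k$, then
$$s_\omega(M)\equiv0\pmod{\gcd(D_{\omega_1},\ldots,D_{\omega_r})}$$
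for every partition $\omega=(\omega_1,\ldots,\omega_r)$ of $k$.
\end{enumerate}
\end{nam}

For instance, an $8$-manifold is cobordant to a surface bundle if and only if $12$ divides $p_2$ and $120$ divides $p_1^2-2p_2$.

The deep input is the work of Madsen, Tillmann, Weiss and Galatius. It provides one extremal bundle in each dimension $4j$. We show that these bundles generate the whole ideal of surface bundles. This rests on an arithmetic coincidence: whenever a prime $p$ divides the number $s_j$ of \emph{all} $4j$-manifolds, it divides $D_j$ exactly once. As consequences, we compute the index of the ideal, decide which genera with integral characteristic series are multiplicative in surface bundles, and show that spin structures give no further congruences at odd primes.

\paragraph*{Section \ref{higher}:}
Here we treat the other fiber dimensions, modulo the torsion in the cobordism ring.

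\begin{nam}{Theorem}{\ref{alld}}
Let $0<d<4k$ and $d\neq2,5$. A closed oriented $4k$-manifold $M$ has the same Pontryagin numbers as the total space of some bundle with $d$-dimensional fibers if and only if the following holds:
\begin{enumerate}
\item for $d=1,3$: all Pontryagin numbers of $M$ vanish;
\item for $d\equiv0\pmod 4$: no condition;
\item for $d\equiv 2\pmod 4$, $d\geq6$: $\sign(M)\equiv0\pmod4$;
\item for odd $d\geq7$: $\sign(M)=0$.
\end{enumerate}
For $d=5$, the condition $\sign(M)=0$ is necessary, and it is sufficient after multiplying $M$ by a power of $2$.
\end{nam}

The necessity of these conditions is known (\cite{Eb3}, \cite{HKR}). The examples are $\bC\bP^2$-bundles, as in \cite{Fu}, but we place them over towers of sphere bundles, so that one total space fibers in many ways. To get fibers of odd dimension we move a circle from the base into the fiber; this is a variant of the loop space construction in \cite{Eb2}.

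\paragraph*{Section \ref{examples}:}
We work out the low dimensions and list what remains open. In particular, we do not decide which \emph{torsion} classes fiber when $d\geq3$, and we do not settle the prime $2$ for $d=5$ or for spin bundles.

\section{Generalities on cobordism and bundles}\label{generalities}

\subsection{The oriented cobordism ring}

Let $\Omega$ be the oriented cobordism ring and let $\Om$ be its quotient by the torsion ideal. Take variables $b_1,b_2,\ldots$ and put $b_\omega:=b_{\omega_1}\cdots b_{\omega_r}$. The number $r$ is the \emph{length} of $\omega$. For a real vector bundle $V$ with total Pontryagin class $\prod_i(1+y_i)$, set
$$Q(V):=\prod_i\,(1+b_1y_i+b_2y_i^2+\ldots)=\sum_\omega s_\omega(V)\,b_\omega .$$
Each $s_\omega(V)$ is an integral polynomial in the Pontryagin classes, and $s_k(V)=\sum_i y_i^k$. Modulo torsion, $Q(V\oplus W)=Q(V)Q(W)$. Hence there is a ring homomorphism
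$$h:\Omega\to\bZ[b_1,b_2,\ldots],\qquad h(M):=\langle Q(TM),[M]\rangle=\sum_\omega s_\omega(M)\,b_\omega .$$
Put $m_k:=p$ if $2k+1$ is a power of the prime $p$, and $m_k:=1$ otherwise. This is the greatest common divisor of the binomial coefficients $\binom{2k+1}{i}$ for $0<i<2k+1$.

\begin{thm}[Thom, Milnor, Novikov, Wall; see \cite{St1}, Chapter IX]\label{ring}
\leavevmode
\begin{enumerate}
\item The kernel of $h$ is the torsion ideal. It has exponent $2$, and a torsion class whose Stiefel-Whitney numbers vanish is zero.
\item $\Om$ is a polynomial ring $\bZ[x_1,x_2,\ldots]$ with $x_k$ of dimension $4k$ and $s_k(x_k)=m_k$.
\end{enumerate}
\end{thm}

We take $x_1=[\bC\bP^2]$. For $k\geq2$, we subtract a multiple of $x_1^k$ from $x_k$ to achieve $\sign(x_k)=0$. Write $x_\omega:=\prod_i x_{\omega_i}$ and $m_\omega:=\prod_i m_{\omega_i}$. Since $h$ is multiplicative,
\begin{equation}\label{triangular}
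h(x_\omega)=m_\omega b_\omega+(\text{monomials of greater length}).
\end{equation}

\subsection{The ideals of fibered classes}

\begin{defn}
A \emph{bundle with $d$-dimensional fibers} is a smooth fiber bundle $\pi:E\to B$ of closed manifolds with $\dim E=\dim B+d$, together with orientations of $B$ and of the vertical tangent bundle $T_vE$. For $d=2$, we call it a \emph{surface bundle}. Neither $B$ nor the fibers have to be connected, and the fiber may depend on the component of $B$. The set of classes of total spaces is denoted by $I_d\subset\Omega$, and its image in $\Om$ by $\Ib_d$.
\end{defn}

Disjoint union, reversal of the orientation of $B$ and cartesian products show that $I_d$ is an ideal and that
\begin{equation}\label{product}
I_d\cdot I_e\subset I_{d+e},\qquad I_0=\Omega,\qquad \Omega_d\subset I_d .
\end{equation}
A composition of bundles is a proper submersion and hence again a bundle. The components of the fibers of $\pi$ form a finite covering of $B$, over which $E$ is a bundle with connected fibers. So connectedness of the fibers can always be assumed.

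Let $\pi_!$ be integration along the fiber. From $TE\cong T_vE\oplus\pi^*TB$ we get
\begin{equation}\label{fubini}
h(E)=\langle Q(TB)\,\pi_!Q(T_vE),[B]\rangle .
\end{equation}

\subsection{The Morita-Miller-Mumford classes}

For a surface bundle, let $e\in H^2(E;\bZ)$ be the Euler class of $T_vE$ and let $\kappa_i:=\pi_!(e^{i+1})$. We number the Bernoulli numbers so that $B_1=\frac16$ and $B_2=\frac1{30}$. By von Staudt's theorem, the $p$-adic valuation of $D_j$ is
\begin{equation}\label{staudt}
\nu_p(D_j)=\begin{cases}1+\nu_p(2j),& (p-1)\mid 2j,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}

Let $\Gamma_{g,2}$ be the mapping class group of a surface of genus $g$ with two boundary circles and let $\Gamma_\infty$ be the colimit over $g$. By the stability theorem of Harer and Ivanov, $B\Gamma_{g,2}\to B\Gamma_\infty$ is an isomorphism on $H_n$ for $2n+1<g$. By the Madsen-Weiss theorem \cite{MW}, the plus construction $B\Gamma_\infty^+$ is equivalent to each component of the infinite loop space $\Omega^\infty\bC\bP^\infty_{-1}$. The classes $\kappa_i$, $i\geq1$, are primitive classes on this space.

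\begin{thm}[\cite{GMT}, Theorems 1.1, 1.2 and 2.2; \cite{MT}]\label{gmt}
\leavevmode
\begin{enumerate}
\item The maximal divisor of $\kappa_{2j-1}$ in $H^*(B\Gamma_\infty;\bZ)/\mathrm{torsion}$ is $D_j$.
\item For all $i\geq1$, $\kappa_i$ vanishes in $H^*(B\Gamma_\infty;\bF_2)$.
\item Let $p$ be an odd prime. There are an integer $\ell$ which generates $(\bZ/p^2)^\times$ and a map $\mu_p:\bC\bP^\infty\to(B\Gamma_\infty^+)^\wedge_p$ such that $\mu_p^*\kappa_i=(1-\ell^{i+1})z^i$, where $z$ generates $H^2(\bC\bP^\infty;\bZ)$.
\end{enumerate}
\end{thm}

The classes $\kappa_i$ of an arbitrary surface bundle are pulled back along its Madsen-Tillmann map $B\to\Omega^\infty\bC\bP^\infty_{-1}$. So the divisibility in part 1 and the vanishing in part 2 hold for every surface bundle, whatever its genus.

\section{The cobordism classes of surface bundles}\label{surfaces}

\subsection{The congruences}

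Let $J\subset\bZ[b_1,b_2,\ldots]$ be the ideal generated by the elements $D_jb_j$, and put
$$D_\omega:=\gcd(D_{\omega_1},\ldots,D_{\omega_r}).$$
A polynomial without constant term lies in $J$ if and only if the coefficient of each $b_\omega$ is divisible by $D_\omega$.

\begin{prop}\label{necessary}
Let $E\to B$ be a surface bundle. Then $h(E)\in J$, and all Stiefel-Whitney numbers of $E$ vanish. If $\dim E=4j$, then $s_j(E)=\langle\kappa_{2j-1},[B]\rangle$.
\end{prop}

\pf The total Pontryagin class of $T_vE$ is $1+e^2$, so $Q(T_vE)=1+\sum_j b_je^{2j}$. As $\pi_!(1)=0$, formula \eqref{fubini} becomes
\begin{equation}\label{key}
h(E)=\sum_{j\geq1}b_j\,\langle Q(TB)\,\kappa_{2j-1},[B]\rangle .
\end{equation}
The coefficients of $Q(TB)$ are integral classes, and $\kappa_{2j-1}$ is divisible by $D_j$ modulo torsion. Hence the $j$th summand is a multiple of $D_jb_j$. The formula for $s_j(E)$ is the coefficient of $b_j$ in \eqref{key}.

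The total Stiefel-Whitney class of $E$ is $(1+e)\,\pi^*w(B)$. So each Stiefel-Whitney number of $E$ is a sum of terms $\langle\pi_!(e^i)\,u,[B]\rangle$ with $u\in H^*(B;\bF_2)$. But $\pi_!(e^i)$ is zero modulo $2$ for every $i$. This is clear for $i=0$. For $i=1$, it says that the Euler number of the fiber is even. For $i\geq2$, it is Theorem \ref{gmt}.2.\qed

\subsection{Extremal bundles}

Theorem \ref{gmt}.1 is a statement about integral homology classes, and at odd primes these need not be represented by manifolds. Part 3 of that theorem closes the gap.

\begin{prop}\label{extremal}
Let $j\geq1$ and $g\geq8j$. There is a bundle $E_j$ of connected surfaces of genus $g$ with $\dim E_j=4j$ and $s_j(E_j)=D_j$.
\end{prop}

\pf Put $n=4j-2$. Consider the homomorphism
$$\Omega_n(B\Gamma_\infty^+)\to\bZ,\qquad [f:B\to B\Gamma_\infty^+]\mapsto\langle f^*\kappa_{2j-1},[B]\rangle .$$
Its image is contained in $D_j\bZ$. To see that it equals $D_j\bZ$, we find for each prime $p$ a value whose $p$-adic valuation is $\nu_p(D_j)$.

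Let $p=2$. The group $H_n(B\Gamma_\infty^+;\bZ)$ is finitely generated. By Theorem \ref{gmt}.1, it contains a class on which $\kappa_{2j-1}$ takes the value $D_j$. An odd multiple of any integral homology class is represented by a closed oriented manifold (\cite{CF1}, Section 15).

Let $p$ be odd, and let $A$ be the abelian group $[\bC\bP^{2j-1},B\Gamma_\infty^+]$. Since $\kappa_{2j-1}$ is primitive, its evaluation on the fundamental class is a homomorphism $A\to\bZ$. The restriction of $\mu_p$ to $\bC\bP^{2j-1}$ is an element of $A\otimes\bZ_p$ (\cite{GMT}, Remark 2.3), on which the extended homomorphism takes the value $1-\ell^{2j}$. Since $\ell$ generates $(\bZ/p^2)^\times$, formula \eqref{staudt} gives $\nu_p(1-\ell^{2j})=\nu_p(D_j)$. So the value on some element of $A$ has this valuation as well.

Finally, $B\Gamma_{g,2}\to B\Gamma_\infty^+$ is a homology isomorphism in degrees $\leq n$. By the Atiyah-Hirzebruch spectral sequence, it is surjective on $\Omega_n$. We obtain a bundle of bordered surfaces of genus $g$ over a closed oriented $n$-manifold $B$ with $\langle\kappa_{2j-1},[B]\rangle=D_j$. Filling in two discs does not change $\kappa_{2j-1}$. Now apply Proposition \ref{necessary}.\qed

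\subsection{The converse}

We need to know that the $E_j$ generate everything which satisfies the congruences. There is something to prove, since $h$ is not surjective at any odd prime, and so the divisibility of the numbers $s_\omega$ of a class does not directly give the divisibility of its coordinates.

If $2j+1$ is a power of $p$, then $p-1$ divides $2j$ and $p$ does not. By \eqref{staudt},
\begin{equation}\label{coincidence}
m_j=p\quad\Longrightarrow\quad\nu_p(D_j)=1 .
\end{equation}
So we can define integers
$$n_j:=D_j/m_j,\qquad n_\omega:=\gcd(n_{\omega_1},\ldots,n_{\omega_r}).$$

\begin{lem}\label{arith}
Let $c\in\bZ$. If $D_\omega$ divides $c\,m_\omega$, then $n_\omega$ divides $c$.
\end{lem}

\pf Fix a prime $p$. If $m_{\omega_i}=p$ for some $i$, then $n_{\omega_i}$ is prime to $p$ by \eqref{coincidence}, and so $\nu_p(n_\omega)=0$. Otherwise all $m_{\omega_i}$ are prime to $p$. In this case $\nu_p(n_\omega)=\nu_p(D_\omega)\leq\nu_p(c\,m_\omega)=\nu_p(c)$.\qed

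\medskip
Let $F^r\subset\Om$ be the span of the monomials $x_\omega$ of length at least $r$.

\begin{prop}\label{generate}
Let $\epsilon_j\in\Om_{4j}$, $1\leq j\leq k$, be classes with $h(\epsilon_j)\in J$ and $s_j(\epsilon_j)=D_j$.
\begin{enumerate}
\item Every $y\in\Om_{4k}$ with $h(y)\in J$ lies in the ideal generated by $\epsilon_1,\ldots,\epsilon_k$.
\item In dimension $4k$, the image of $h^{-1}(J)\cap F^r$ in $F^r/F^{r+1}$ is spanned by the elements $n_\omega x_\omega$, where $\omega$ has length $r$.
\end{enumerate}
\end{prop}

\pf By \eqref{triangular}, $\epsilon_j\equiv n_jx_j\pmod{F^2}$. Let $\omega$ have length $r$. Choose integers $a_i$ with $\sum_i a_in_{\omega_i}=n_\omega$ and put
$$\epsilon_\omega:=\sum_i a_i\,\epsilon_{\omega_i}\prod_{l\neq i}x_{\omega_l}.$$
This element lies in the ideal generated by the $\epsilon_j$. It satisfies $h(\epsilon_\omega)\in J$ and $\epsilon_\omega\equiv n_\omega x_\omega\pmod{F^{r+1}}$.

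Now let $y\in F^r$ have dimension $4k$ and assume $h(y)\in J$. Write $y\equiv\sum c_\omega x_\omega\pmod{F^{r+1}}$, the sum running over the partitions of $k$ of length $r$. For such a partition, \eqref{triangular} shows that $s_\omega(y)=c_\omega m_\omega$. This number is divisible by $D_\omega$. By Lemma \ref{arith}, $n_\omega$ divides $c_\omega$, which proves part 2. Moreover,
$$y':=y-\sum_\omega\frac{c_\omega}{n_\omega}\,\epsilon_\omega$$
lies in $F^{r+1}$ and again satisfies $h(y')\in J$. We start with $r=1$ and repeat. Since $F^{k+1}$ is zero in dimension $4k$, part 1 follows.\qed

\begin{thm}\label{main}
Let $M$ be a closed oriented manifold of dimension $m\geq2$. The following conditions are equivalent.
\begin{enumerate}
\item $M$ is cobordant to the total space of a surface bundle.
\item For every $g\geq 2m$, $M$ is cobordant to the total space of a bundle of connected surfaces of genus $g$ over a connected base.
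\item All Stiefel-Whitney numbers of $M$ vanish and, if $m=4k$, then $s_\omega(M)\equiv0\pmod{D_\omega}$ for every partition $\omega$ of $k$.
\end{enumerate}
The ideal $I_2$ is torsionfree, and it is generated by the classes $[E_j]$.
\end{thm}

\pf Clearly 2 implies 1, and 1 implies 3 by Proposition \ref{necessary}.

Assume 3 and fix $g\geq2m$. For $4j\leq m$, choose $E_j$ of genus $g$ as in Proposition \ref{extremal}. If $4$ divides $m$, then Proposition \ref{generate} provides closed oriented manifolds $N_j$ such that
$$t:=[M]-\sum_j[N_j\times E_j]$$
is a torsion class. If $4$ does not divide $m$, this holds with the empty sum. Each $N_j\times E_j$ is a surface bundle, so its Stiefel-Whitney numbers vanish, and the same is assumed for $M$. Hence $t=0$ by Theorem \ref{ring}.

So $M$ is cobordant to a bundle of connected surfaces of genus $g$ whose base may be disconnected or empty. If it is empty, we use a trivial bundle over a connected base instead; its total space bounds. Otherwise we join the components of the base by connected sums along discs over which the bundle is trivialized. The bundle extends over the trace of this operation, so the cobordism class is unchanged. This proves 2.

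The argument also shows that the $[E_j]$ generate $I_2$. A torsion class in $I_2$ has vanishing Stiefel-Whitney numbers and is therefore zero.\qed

\subsection{Consequences}

\begin{cor}\label{index}
The index of $\Ib_2\cap\Om_{4k}$ in $\Om_{4k}$ is $\prod_\omega n_\omega$, where $\omega$ runs over all partitions of $k$.
\end{cor}

\pf By Propositions \ref{necessary}, \ref{extremal} and \ref{generate}.1, $\Ib_2=h^{-1}(J)$. Apply Proposition \ref{generate}.2 to each step of the filtration.\qed

\medskip
Let $R$ be a commutative ring. A series $1+\sum_j\beta_jy^j\in R[[y]]$ defines a genus $\varphi:\Omega\to R$, by substituting $b_j=\beta_j$ in $h$. We call $\varphi$ \emph{multiplicative in surface bundles} if $\varphi(E)=\varphi(F)\varphi(B)$ for all surface bundles $E\to B$ with fiber $F$. Since $F$ bounds, this means that $\varphi$ vanishes on $I_2$.

\begin{cor}
The genus $\varphi$ is multiplicative in surface bundles if and only if $D_j\beta_j=0$ for all $j$.
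\end{cor}

\pf The condition is sufficient by Proposition \ref{necessary}. By \eqref{key}, $h(E_j)-D_jb_j$ lies in the ideal generated by the $D_ib_i$ with $i<j$. So it is necessary, by induction on $j$.\qed

\medskip
A \emph{spin surface bundle} is a surface bundle with a spin structure on $T_vE$.

\begin{cor}\label{spin}
If $E$ is the total space of a spin surface bundle, then $s_\omega(E)$ is divisible by $\gcd(4^{\omega_1}D_{\omega_1},\ldots,4^{\omega_r}D_{\omega_r})$. Conversely, for every $y\in I_2$ there is an $a\geq0$ such that $2^ay$ contains a spin surface bundle.
\end{cor}

\pf For a spin surface bundle over a compact base, $\kappa_{2j-1}$ is divisible by $4^jD_j$ modulo torsion (\cite{Eb1}, Section 7.3). The first statement now follows from \eqref{key}.

After inverting $2$, the forgetful map from the spin mapping class group to the mapping class group is a homology isomorphism in a range of degrees which grows with the genus (\cite{Gal}; see also \cite{Eb1}, Sections 6.5 and 6.6). It is therefore an isomorphism on oriented bordism in such a range, again with $2$ inverted. Hence there are spin surface bundles $E_j'$ with $s_j(E_j')=2^{a_j}D_j$. The proof of Proposition \ref{generate} is valid with coefficients in $\bZ[\frac12]$. It shows that the $[E_j']$ generate $I_2[\frac12]$. The classes of spin surface bundles form an ideal, and the claim follows.\qed

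\section{Fibers of other dimensions}\label{higher}

\subsection{The obstructions}

We use two known theorems.

\begin{thm}[Ebert \cite{Eb3}]\label{vanishing}
If the fibers of $\pi:E\to B$ have odd dimension, then $\pi_!L(T_vE)=0$ in $H^*(B;\bQ)$, where $L$ is the Hirzebruch $L$-class.
\end{thm}

\begin{thm}[Hambleton, Korzeniewski, Ranicki \cite{HKR}]\label{modfour}
If $E\to B$ is a bundle with connected base and connected fiber $F$, then $\sign(E)\equiv\sign(F)\sign(B)\pmod4$.
\end{thm}

\begin{prop}\label{obstructions}
$\Ib_1=\Ib_3=0$. The signature vanishes on $I_d$ if $d$ is odd, and it is divisible by $4$ on $I_d$ if $d\equiv2\pmod4$.
\end{prop}

\pf We may assume that base and fiber are connected. An oriented circle bundle bounds a disc bundle, so $I_1=0$. For odd $d$, we have $\sign(E)=\langle L(TB)\,\pi_!L(T_vE),[B]\rangle=0$. If $d=3$, the component of $L(T_vE)$ in degree $4j$ is a nonzero multiple of $p_1(T_vE)^j$. Thus $\pi_!(p_1(T_vE)^j)$ is rationally zero for all $j$, and $h(E)=0$ by \eqref{fubini}. The last statement follows from Theorem \ref{modfour}, because $\sign(F)=0$.\qed

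\subsection{Projective plane bundles}

For $k\geq1$, consider the integral form
$$f_k(a,b):=\frac{(a+b)^{2k+1}-a^{2k+1}-b^{2k+1}}{ab(a+b)}$$
of degree $2k-2$. By Gau{\ss}'s lemma, the greatest common divisor of its coefficients is $m_k$. So $\phi_k:=f_k/m_k$ is an integral form which is nonzero modulo every prime.

\begin{lem}\label{cptwo}
Let $N$ be a closed oriented manifold of dimension $4k-4$ and let $a,b\in H^2(N;\bZ)$. There is a $\bC\bP^2$-bundle $E\to N$ with $\sign(E)=\sign(N)$ and
$$s_k(E)=m_k\,\langle\phi_k(a,b),[N]\rangle .$$
\end{lem}

\pf Let $V$ be the sum of three complex line bundles with Chern classes $v_1=a+b$, $v_2=b$ and $v_3=0$, and let $\pi:E=\bP V\to N$ be its projective bundle. The structural group is connected, so the signature is multiplicative \cite{CHS}.

If $H$ is the hyperplane bundle and $\zeta=c_1(H)$, then $T_vE\oplus\bC\cong H\otimes\pi^*V$. Since $s_k(TN)=0$ for dimensional reasons, $s_k(TE)=\sum_j(\zeta+v_j)^{2k}$ modulo torsion. For a polynomial $P$, one has the standard formula
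$$\pi_!P(\zeta)=\sum_i\frac{P(-v_i)}{\prod_{j\neq i}(v_j-v_i)},$$
the right-hand side being a polynomial in the $v_i$. With $c:=-a-b$, it gives
$$\pi_!s_k(TE)=-\frac{a^{2k}+c^{2k}}{ac}-\frac{a^{2k}+b^{2k}}{ab}-\frac{b^{2k}+c^{2k}}{bc}=\frac{a^{2k+1}+b^{2k+1}+c^{2k+1}}{abc}=f_k(a,b).$$
\qed

\medskip
A polynomial over $\bF_p$ is a $p$th power if and only if all its exponents are divisible by $p$, that is, if and only if all its partial derivatives vanish.

\begin{lem}\label{notpower}
Let $k\geq2$. If $p$ is odd or $k=2$, then $\phi_k$ is not a $p$th power modulo $p$.
\end{lem}

\pf For $k=2$, we have $\phi_2=a^2+ab+b^2$, and the claim is clear. Let $p$ be odd, put $n:=2k+1\geq5$ and $P:=(a+b)^n-a^n-b^n$, and assume that $\phi_k$ is a $p$th power. Its degree $n-3$ is then divisible by $p$.

Suppose that $p\geq5$. The monomial $a^3b^{n-3}$ has the coefficient $\binom n3\equiv1\pmod p$ in $P$. On the other hand, $P=m_k(a^2b+ab^2)\phi_k$, so the exponent of $b$ in every monomial of $P$ modulo $p$ is congruent to $1$ or $2$. This is a contradiction.

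Suppose that $p=3$ and that $n$ is not a power of $3$. As $3$ divides $n$, the polynomial $P$ is a nonzero cube modulo $3$. Then $ab(a+b)$ would be a quotient of cubes, which it is not.

Finally, suppose that $p=3$ and $n=3q$, where $q\geq3$ is a power of $3$. From $(a+b)^q\equiv a^q+b^q\pmod3$ we get $(a+b)^n\equiv(a^q+b^q)^3\pmod9$. Hence $P/3\equiv a^qb^q(a^q+b^q)$ and $\phi_k\equiv(ab(a+b))^{q-1}$ modulo $3$. This is not a cube.\qed

\subsection{Towers of sphere bundles}

For a form $G(z_1,\ldots,z_n)$ and a new variable $t$, define the divided difference
$$(\Delta_iG)(z_1,\ldots,z_n,t):=\frac{G(z_1,\ldots,z_i+t,\ldots,z_n)-G(z_1,\ldots,z_n)}{t}.$$
It is a form in $n+1$ variables, and its degree is smaller by one.

\begin{lem}\label{sphere}
Let $G$ be an integral form, let $N'$ be a closed oriented manifold, and let $z_1,\ldots,z_n,t\in H^2(N';\bZ)$. For each $i$, there are an $\bS^2$-bundle $N\to N'$ and classes $z_1',\ldots,z_n'\in H^2(N;\bZ)$ with
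$$\langle G(z'),[N]\rangle=\langle(\Delta_iG)(z,t),[N']\rangle .$$
\end{lem}

\pf Let $T$ be a complex line bundle with $c_1(T)=t$ and let $\pi:N\to N'$ be its fiberwise one-point compactification. The Poincar\'e dual $\xi$ of the zero section satisfies $\xi^2=t\xi$ and $\pi_!\xi=1$. Put $z_i':=z_i+\xi$ and $z_l':=z_l$ for $l\neq i$. Then $G(z')=G(z)+\xi\cdot(\Delta_iG)(z,t)$. Apply $\pi_!$.\qed

\begin{lem}\label{differences}
Let $G$ be a nonzero form over $\bF_p$.
\begin{enumerate}
\item If $\deg G\geq1$, then some $\Delta_iG$ is nonzero.
\item If $\deg G\geq2$, then some $\Delta_iG$ is not a $p$th power.
\end{enumerate}
\end{lem}

\pf Choose $i$ such that the degree $u$ of $G$ in the variable $z_i$ is maximal, and write $G=Cz_i^u+C'z_i^{u-1}+\ldots$ with $C\neq0$ and coefficients which do not involve $z_i$.

If $u=1$, then $\Delta_iG=C$ is nonzero and has degree at most $1$ in each variable. It is not a $p$th power unless it is constant, which happens only if $\deg G=1$.

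If $u\geq2$, then
$$\Delta_iG=C\,t^{u-1}+(uCz_i+C')\,t^{u-2}+(\text{lower powers of }t).$$
If $p$ does not divide $u-1$, the first term shows that this is not a $p$th power. If $p$ divides $u-1$, then it divides neither $u$ nor $u-2$. So the second term is nonzero and leads to the same conclusion.\qed

\begin{prop}\label{generators}
Let $k\geq2$, let $4\leq d\leq4k$ and let $p$ be a prime. If $d=5$, assume that $p$ is odd or that $k=2$. Then there is a bundle with $d$-dimensional fibers whose total space $E$ has dimension $4k$ and signature zero, and for which $s_k(E)/m_k$ is prime to $p$.
\end{prop}

\pf Put $r:=2k-2$ and $G_0:=\phi_k$.

\emph{Even $d$.} By Lemma \ref{differences}.1, there are forms $G_1,\ldots,G_r$, each a divided difference of the preceding one, which are all nonzero modulo $p$. The last one is a constant. Starting with a point $N_r$, Lemma \ref{sphere} produces a tower of $\bS^2$-bundles
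$$N_0\to N_1\to\ldots\to N_r$$
and classes $a,b\in H^2(N_0;\bZ)$ with $\langle\phi_k(a,b),[N_0]\rangle=G_r$. Let $E\to N_0$ be the bundle from Lemma \ref{cptwo}. Then $s_k(E)=m_kG_r$. The signature of $E$ is zero, because $N_0$ bounds a disc bundle. The composition $E\to N_j$ has fibers of dimension $4+2j$, and this takes all even values from $4$ to $4k$.

\emph{Odd $d$.} Write $d=5+2j$ with $0\leq j\leq r-1$. We choose successive divided differences $G_1,\ldots,G_j$ such that $G_j$ is not a $p$th power modulo $p$. For $j=0$, this is the content of Lemma \ref{notpower}. For $j\geq1$, we use Lemma \ref{differences}.1 for the first $j-1$ steps. Since $\deg G_{j-1}=r-j+1\geq2$, Lemma \ref{differences}.2 provides the last step.

Thus some partial derivative $\partial G_j/\partial z_l$ contains a monomial $z_1^{\alpha_1}\cdots z_n^{\alpha_n}$ whose coefficient $\gamma$ is prime to $p$. Put
$$P:=\bC\bP^{\alpha_1}\times\ldots\times\bC\bP^{\alpha_n},\qquad N_j:=P\times\bS^1\times\bS^1 .$$
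Let $z_i$ be the hyperplane class of the $i$th factor, and let $\theta$ be the orientation class of the torus. Since $\theta^2=0$,
$$\langle G_j(z_1,\ldots,z_l+\theta,\ldots,z_n),[N_j]\rangle=\Big\langle\frac{\partial G_j}{\partial z_l}(z),[P]\Big\rangle=\gamma .$$
The manifold $N_j$ has dimension $2(r-j)$. We apply Lemma \ref{sphere} $j$ times and then Lemma \ref{cptwo}. The result is a tower $E\to N_0\to\ldots\to N_j$ with $s_k(E)=m_k\gamma$. Composing with the projection $N_j\to P\times\bS^1$, we get a bundle with fibers of dimension $4+2j+1=d$. The signature of $E$ is zero by Proposition \ref{obstructions}.\qed

\subsection{The classification}

Let $K\subset\Om$ be the kernel of the signature. By the choice of the generators, it is spanned by those monomials $x_\omega$ which are not powers of $x_1$.

\begin{prop}\label{induction}
Let $k\geq1$.
\begin{enumerate}
\item Let $4\leq d\leq4k$. If $d\neq5$ or $k=2$, then $K_{4k}\subset\Ib_d$. If $d=5$, then $K_{4k}\subset\Ib_5[\frac12]$.
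\item If $4$ divides $d$ and $0\leq d\leq4k$, then $\Om_{4k}\subset\Ib_d$.
\end{enumerate}
\end{prop}

\pf We have $\Om_{4k}=K_{4k}\oplus\bZ x_1^k$, and $(\bC\bP^2)^k$ is a trivial bundle with fibers of any dimension $0,4,\ldots,4k$. So for each $k$, part 1 implies part 2. We prove part 1 by induction on $k$. For $k=1$, we have $K_4=0$.

Let $k\geq2$. If $d=5$ and $k>2$, we invert $2$ throughout the following argument. The values of $s_k$ on $\Ib_d\cap K_{4k}$ form a subgroup of $m_k\bZ$. By Proposition \ref{generators}, it is all of $m_k\bZ$. So there is a class in $\Ib_d\cap K_{4k}$ which is congruent to $x_k$ modulo $F^2$. It remains to show that $\Ib_d$ contains each monomial in $K_{4k}$ of length at least $2$.

Such a monomial can be written as $x_jv$ with $2\leq j<k$ and $v\in\Om_{4(k-j)}$. Let $d_1$ be the largest integer with $d_1\leq\min(d,4j)$ and $d_1\equiv d\pmod4$, and put $d_2:=d-d_1$.

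If $d\leq4j$, then $d_1=d$ and $d_2=0$. If $d>4j$, then $d_1\geq4j-3\geq5$, and $d_2$ is a multiple of $4$ with $d_2\leq4(k-j)+3$, hence $d_2\leq4(k-j)$. In both cases $4\leq d_1\leq4j$, and $d_1=5$ occurs only if $d=5$ or $j=2$. By the induction hypothesis, $x_j\in\Ib_{d_1}$ and $v\in\Ib_{d_2}$. Thus $x_jv\in\Ib_d$ by \eqref{product}.\qed

\begin{thm}\label{alld}
Let $0<d<4k$ and $d\neq2,5$. A closed oriented $4k$-manifold $M$ has the same Pontryagin numbers as the total space of some bundle with $d$-dimensional fibers if and only if the following holds:
\begin{enumerate}
\item for $d=1,3$: all Pontryagin numbers of $M$ vanish;
\item for $d\equiv0\pmod 4$: no condition;
\item for $d\equiv 2\pmod 4$, $d\geq6$: $\sign(M)\equiv0\pmod4$;
\item for odd $d\geq7$: $\sign(M)=0$.
\end{enumerate}
For $d=5$, the condition $\sign(M)=0$ is necessary, and it is sufficient after multiplying $M$ by a power of $2$.
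\end{thm}

\pf All conditions are necessary by Proposition \ref{obstructions}. Sufficiency is trivial in case 1. In cases 2 and 4, and for $d=5$, it is Proposition \ref{induction}.

In case 3, note that the surface bundle $E_1$ has $p_1=12$ and hence signature $4$. By \eqref{product}, the class of $E_1\times(\bC\bP^2)^{k-1}$ lies in $I_d$ for $d=2,6,\ldots,4k-2$, and its signature is $4$. The class of $M$ differs from a multiple of it by an element of $K_{4k}$, which lies in $\Ib_d$ by Proposition \ref{induction}.\qed

\section{Some examples}\label{examples}

\subsection{Low dimensions}

The first values of our constants are given in the following table. The last row is the index from Corollary \ref{index}.
$$\begin{array}{l|cccc}
k&1&2&3&4\\ \hline
D_k&12&120&252&240\\
m_k&3&5&7&3\\
n_k&4&24&36&80\\
\text{index of }\Ib_2\text{ in dimension }4k&4&96&576&122880
\end{array}$$

\begin{expl}
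The groups $\Omega_4$ and $\Omega_8$ are torsionfree, so the condition on the Stiefel-Whitney numbers follows from the congruences in these dimensions. In dimension $4$, the only congruence is $3\sign(M)=p_1\equiv0\pmod{12}$, and we recover Meyer's theorem. In dimension $8$, the congruences are
$$s_2=p_1^2-2p_2\equiv0\pmod{120},\qquad s_{1,1}=p_2\equiv0\pmod{12}.$$
For $\bH\bP^2$, we have $(s_2,s_{1,1})=(-10,7)$, and for $\bC\bP^4$, we have $(s_2,s_{1,1})=(5,10)$. So the smallest positive multiples of these manifolds which are cobordant to surface bundles are $12\,\bH\bP^2$ and $24\,\bC\bP^4$.
\end{expl}

\begin{expl}
The class $y=[\bC\bP^4]-[\bH\bP^2]$ has signature zero and $(s_2,s_{1,1})=(15,3)$. By Proposition \ref{induction}, it contains bundles with fibers of each of the dimensions $4,5,6,7$. The multiple $ny$ contains a surface bundle if and only if $8$ divides $n$. No nonzero multiple contains a bundle with fibers of dimension $1$ or $3$.
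\end{expl}

\begin{expl}
In dimension $12$, the congruences are $252\mid s_3$, $12\mid s_{2,1}$ and $12\mid s_{1,1,1}$. In dimension $16$, the number $s_{2,2}$ must be divisible by $120$. This is the first case where the condition on a number of length greater than $1$ is stronger than divisibility by $12$.
\end{expl}

\subsection{Concluding remarks}

Theorem \ref{main} is complete, but its proof does not construct the bundles $E_j$. They come from the Madsen-Weiss theorem, and our bound on their genus is only the one which homological stability provides.

Three points are left open. First, Theorem \ref{alld} says nothing about torsion classes. Second, for $d=5$ our construction fails at the prime $2$, starting in dimension $12$, because $\phi_3=(a^2+ab+b^2)^2$ is a square. We do not know whether $s_3$ can be odd on a bundle with $5$-dimensional fibers. Third, Corollary \ref{spin} makes no claim that the powers of $2$ for spin surface bundles are optimal.

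\appendix

\section{List of notations}

\noindent $D_j$, $D_\omega$ --- the denominator of $B_j/2j$; the greatest common divisor of the $D_{\omega_i}$

\noindent $E_j$ --- a surface bundle of total dimension $4j$ with $s_j(E_j)=D_j$ (\ref{extremal})

\noindent $F^r$ --- the span of the monomials $x_\omega$ of length at least $r$

\noindent $h$ --- the ring homomorphism $M\mapsto\sum_\omega s_\omega(M)b_\omega$

\noindent $I_d$, $\Ib_d$ --- the ideal of total spaces of bundles with $d$-dimensional fibers; its image in $\Om$

\noindent $J$ --- the ideal generated by the $D_jb_j$

\noindent $K$ --- the kernel of the signature on $\Om$

\noindent $m_k$, $m_\omega$ --- the number $s_k(x_k)$; the product of the $m_{\omega_i}$

\noindent $n_j$, $n_\omega$ --- the quotient $D_j/m_j$; the greatest common divisor of the $n_{\omega_i}$

\noindent $\Omega$, $\Om$ --- the oriented cobordism ring; its quotient by the torsion ideal

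\end{document}
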